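\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\def\P{\mathbf{P}}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\yy}{\mathcal{Y}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tom}{\tilde{\omega}}

\title{On the Prym variety of very general covers of curves}
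\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C \to D$ be a very general degree-$n$ cover of a curve of positive genus, with any prescribed ramification and monodromy. We prove that no power of its Prym variety is isogenous to a product of Jacobians if $C$ has genus greater than $8n$, and in particular if $D$ has genus at least $9$. For a very general simply branched cover of a genus $1$ curve, of any degree, the Prym variety is isogenous to a Jacobian exactly when $C$ has genus at most $4$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\pi : C \to D$ be a map of degree $n \geq 2$ between (smooth, projective, connected) complex curves of genera $g_C>g_D \geq 1$. Up to isogeny, $\Jac(C)$ is the product of $\Jac(D)$ and of the Prym variety $P(C/D)$, the identity component of $\ker \pi_*$. Ritzenthaler and Romagny open \cite{RR} by asking whether one can produce from $\pi$ a curve $X$ such that $P(C/D) \sim \Jac(X)$.

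Several constructions give a positive answer, possibly with $X$ replaced by two curves. For \'etale double covers there are those of Mumford when $D$ is hyperelliptic \cite{Mum}, of Recillas when $D$ is trigonal \cite{Rec} and of Bruin when $g_D=3$ \cite{Bru}. The article \cite{RR} treats double covers with $g_C=3$ and $g_D=1$. In higher degree, the Prym variety of a cyclic \'etale cover of a hyperelliptic curve is isogenous to a product of two Jacobians (see \cite{LO}). Lombardo, Lorenzo Garc\'ia, Ritzenthaler and Sijsling \cite{LLRS} have developed a Galois-theoretic method which recovers such constructions and yields new ones.

Negative answers have mostly concerned double covers. Shokurov studied when a principally polarized Prym variety is \emph{isomorphic} to a Jacobian \cite{Sho}. Questions up to isogeny have been approached by the degeneration method of Bardelli and Pirola \cite{BP}. With it, Naranjo and Pirola bounded from below the genus of the curves on the generic \'etale Prym variety \cite{NP}. Marcucci and Pirola proved that the Prym variety of a very general double cover is not isogenous to a Jacobian if it has dimension at least $4$ \cite[Th.~1.2]{MP}. De Gaay Fortman and Schreieder showed that no power of a very general principally polarized abelian variety of dimension at least $4$, or of the intermediate Jacobian of a very general cubic threefold, is isogenous to a product of Jacobians \cite{dGFS}. We know of no such result for covers of arbitrary degree.

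Here we consider all degrees and all monodromy groups. By the \emph{type} of $\pi$ we mean its topological type. The covers of a given type are parametrized by an irreducible Hurwitz space, and \emph{very general} means outside a countable union of proper subvarieties of it. We also allow the other abelian varieties that group theory attaches to $\pi$. Let $\tC \to D$ be the Galois closure, with group $G$. Let $e \in \Q[G]$ be a nonzero idempotent which is fixed by the involution $\gamma \mapsto \gamma^{-1}$ and kills the trivial representation. We call the image $P_e$ of (a multiple of) $e$ in $\Jac(\tC)$ a \emph{Prym factor}. Up to isogeny, the Prym factors include $P(C/D)$, the Prym varieties of all the intermediate covers and the nontrivial isotypical components of $\Jac(\tC)$.

\begin{theorem} \label{th:main}
Let $\pi : C \to D$ be a very general cover of any type, of degree $n \geq 2$, with $g_D \geq 1$. If $g_C>8n$, then no power of $P(C/D)$ is isogenous to a product of Jacobians. This applies to every type with $g_D \geq 9$, and in that case the same conclusion holds for every Prym factor.
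\end{theorem}

For these types, then, no algebraic construction of $X$ from $\pi$ exists, even after extension of the base field. For simple branching we can remove the dependence on $n$. For even $r>0$, let $\hh(n,g_D,r)$ be the space of degree-$n$ covers of genus $g_D$ curves with $r$ simple branch points and monodromy group $S_n$. It is irreducible \cite{GK}.

\begin{theorem} \label{th:simple}
Let $n \geq 2$, $g_D \geq 1$, and assume that $(g_D,r)$ is not one of $(2,2)$, $(2,4)$, $(3,2)$. For a very general cover in $\hh(n,g_D,r)$, the variety $P(C/D)$ is isogenous to a product of Jacobians if and only if $g_D=1$ and $g_C \leq 4$. It is then isogenous to a single Jacobian.
\end{theorem}

When $X$ does not exist, the next best thing is a curve of small genus whose Jacobian has $P(C/D)$ as a factor. In most cases $C$ is already optimal.

\begin{theorem} \label{th:genus}
Let $\pi$ be a very general cover of any type with $n \geq 12$ and $g_D \geq 13$. Then every curve whose Jacobian maps onto $P(C/D)$ has genus at least $g_C$.
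\end{theorem}

\begin{remark}
The hypothesis of Theorem \ref{th:main} cannot be replaced by a lower bound on $\dim P(C/D)$, because of the cyclic \'etale covers of genus $2$ curves. Our constants are probably not optimal. However, an \'etale double cover of a genus $4$ curve has a Prym variety of dimension $3$, so $8$ cannot be lowered below $7/2$, nor $9$ below $5$. We do not settle the three pairs excluded from Theorem \ref{th:simple} when $n \geq 3$ and $\dim P(C/D) \geq 4$.
\end{remark}

The proof of Theorem \ref{th:main} uses neither degenerations nor the monodromy of the family of Prym varieties, which is why it is uniform in the type. Suppose that $X$ exists, so that it deforms with $\pi$. The Schiffer variation at a point $p$ of $D$ acts on the periods of $P(C/D)$ with rank at most $n-1$, hence it induces a deformation of $X$ of small rank. In Section \ref{sec:rank} we show that such a deformation is supported on a small divisor. Letting $p$ vary gives a correspondence between $X$ and $D$. In Section \ref{sec:bracket}, which contains the main idea, we compute the Lie bracket of two Schiffer variations on $D$ and on $X$, and deduce that this correspondence is the graph of a map $X \to D$. This is impossible, because $\Jac(D)$ is not a factor of the Prym variety (Section \ref{sec:prym}). Theorem \ref{th:simple} is proved independently in Section \ref{sec:simple}, by letting one sheet of the cover split off.

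\section{From a deformation of small rank to a small divisor} \label{sec:rank}
Let $X$ be a curve of genus $g$. The \emph{rank} and the \emph{kernel} of $\xi \in H^1(T_X)$ are those of the cup product $\xi : H^0(K_X) \to H^1(\oo_X)$. If $\Theta$ is a line bundle on a curve, a class in $H^1(\Theta)$ is \emph{supported} on an effective divisor $B$ if it vanishes in $H^1(\Theta(B))$. Equivalently, it is the coboundary of a principal part in $H^0(\Theta(B)/\Theta)$. We write line bundles additively. When $\Theta=K-2M$, a class defines an extension
\begin{equation} \label{eq:ext}
0 \to K-M \to E \to M \to 0.
\end{equation}
It is supported on $B$ if and only if the inclusion $M-B \to M$ lifts to $E$, and in that case the coboundary of \eqref{eq:ext} kills $H^0(M-B)$.

Studying $\xi$ through the line subbundles of $E$ is a standard technique, see \cite{BGN} and \cite{CFP}. In particular, Colombo, Frediani and Pirola prove that $\xi$ is supported on a divisor of degree equal to its rank when this rank is less than the Clifford index of $X$. We have no control over the Clifford index, so we compare the rank with the genus instead. In this section we fix $k \geq 1$ and assume that
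$$g \geq 6k+2.$$
We call $X$ \emph{exceptional} if it is a double cover of a curve of genus at most $k/2$.

\begin{lemma} \label{lem:cast}
Assume that $X$ is not exceptional. If a line bundle $L$ of degree $d \leq g-1$ satisfies $h^0(L)=\rho+1$ and $d-2\rho \leq k$, then $\rho \leq k$ and $d \leq 3k$.
\end{lemma}
\begin{proof}
It is enough to bound $\rho$. Suppose that $\rho \geq k+1$. We may remove the base points of $L$. By Clifford's theorem, $2\rho \leq d \leq 2\rho+k \leq 3\rho-1$. The image of $X$ in $\P^{\rho}$ has degree at least $\rho$, so the map onto it has degree $1$ or $2$.

If the degree is $2$, the normalization of the image carries a line bundle of degree $d/2<2\rho$ with at least $\rho+1$ sections. It is nonspecial by Clifford's theorem. The normalization therefore has genus at most $d/2-\rho \leq k/2$, which is excluded.

If the degree is $1$, Castelnuovo's bound \cite[III.2]{ACGH} gives
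$$d+1 \leq g \leq \sum_{j \geq 1} \max\big(0,\,d-1-j(\rho-1)\big) \leq (d-\rho)+(d-2\rho+1)+1.$$
This forces $d=3\rho-1$, hence $\rho=k+1$ and $g=3k+3<6k+2$, a contradiction.
\end{proof}

Suppose first that $X$ is not exceptional, and let $\xi$ have rank at most $k$. Take $M=K_X$ in \eqref{eq:ext}, so that $h^0(E) \geq g+1-k$. Every line subbundle $A \subset E$ has quotient $K_X-A$, hence
\begin{equation} \label{eq:cliff}
h^0(A)+h^0(K_X-A) \geq g+1-k.
\end{equation}
By Riemann--Roch, this says that both $A$ and $K_X-A$ satisfy the inequality $d-2\rho \leq k$. Since $h^0(E)>2(2k+1)$, some nonzero section of $E$ vanishes at $2k+1$ general points. Let $A$ be the line subbundle it spans. Then $h^0(K_X-A) \leq g-2k-1$, so $h^0(A) \geq k+2$ by \eqref{eq:cliff}. Lemma \ref{lem:cast} shows that $\deg A \geq g$. The lemma then applies to $K_X-A$ and gives $\deg(K_X-A) \leq 3k$. As $\deg A>0$, the map $A \to K_X$ is nonzero. Hence $\xi$ is supported on a divisor of degree at most $3k$.

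Suppose now that $X \to Y$ is a double cover with $g_Y \leq k/2$ and branch divisor $\Sigma$. We have $H^0(K_X)=H^0(K_Y) \oplus H^0(M)$, where $2M=2K_Y+\Sigma$, $\deg M=g-1$ and $h^0(M)=g-g_Y$. The invariant part of $H^1(T_X)$ is $H^1(T_Y(-\Sigma))=H^1(K_Y-2M)$. If an invariant class $\xi$ has rank at most $k$, its extension \eqref{eq:ext} on $Y$ satisfies $h^0(E) \geq g-g_Y-k>4k$. A section vanishing at $2k$ points spans a subbundle $A$ of degree at least $2k>2g_Y-2$. So $A$ is nonspecial, $E/A=K_Y-A$ has no section, and
$$\deg A+1-g_Y=h^0(A)=h^0(E) \geq g-g_Y-k.$$
Thus $\deg A \geq \deg M-k$. As $\deg(K_Y-M)<0$, the map $A \to M$ is nonzero, and $\xi$ is supported on a divisor $B$ of $Y$ of degree at most $k$. Every class supported on $B$ kills $H^0(K_Y-B) \oplus H^0(M-B)$.

To treat the two cases together, put $(Y,\Sigma)=(X,\emptyset)$ and $b_0=3k$ in the first one, and $b_0=k$ in the second one. Put $\Theta=T_Y(-\Sigma)$. Its degree is $2-2g$ in the first case and $2g_Y-2g$ in the second. We have proved the following.

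\begin{proposition} \label{prop:support}
We have $\deg \Theta+4b_0<0$. Every class of rank at most $k$ in $H^1(\Theta) \subset H^1(T_X)$ is supported on a divisor of degree at most $b_0$. The classes supported on a given such divisor have a common kernel of codimension at most $3k$ in $H^0(K_X)$.
\end{proposition}

\section{The small divisors as the fibres of a cover} \label{sec:bracket}
Let $S$ be a nonempty connected open subset of the Teichm\"uller space of genus $g_D$ curves with $r$ marked points, where $2g_D-2+r>0$. Let $(\dD,\Delta) \to S$ be the universal family. The cotangent space of $S$ at $s$ is $H^0(D_s,2K+\Delta)$. Evaluation at $p \in D_s$ therefore defines, up to a scalar, a tangent vector $\sigma_p$, the \emph{Schiffer variation} at $p$. If $p \notin \Delta$ and $w$ is a coordinate centred at $p$, it is the coboundary in $H^1(T_{D_s}(-\Delta))$ of the principal part $w^{-1}\partial_w$.

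\begin{theorem} \label{th:rigid}
Let $k \geq 1$ and let $\xx \to S$ be a holomorphic family of curves of genus $g \geq 6k+2$. Let $\xi_p \in H^1(T_{X_s})$ be the Kodaira--Spencer class of $\sigma_p$. Assume that for every $s \in S$:
\begin{enumerate}
\item[(a)] each $\xi_p$, $p \in D_s$, has rank at most $k$;
\item[(b)] the intersection of their kernels has codimension greater than $3k$ in $H^0(K_{X_s})$.
\end{enumerate}
Then there is a nonconstant morphism $X_s \to D_s$ for all $s$ in a nonempty open subset of $S$.
\end{theorem}

The proof occupies the rest of this section, and we shrink $S$ freely. We may assume that $\xx$ is induced by a map from $S$ to the Teichm\"uller space of genus $g$. There the exceptional curves form a countable union of closed analytic subsets, each of which is the fixed locus of an involution. Hence either the non-exceptional fibres are dense in $S$, or one of these involutions acts on the whole family. Accordingly, let $(\yy,\Sigma) \to S$ be $(\xx,\emptyset)$, or the quotient family with its branch divisor, and put $\Theta=T_{\yy/S}(-\Sigma)$. Then $\xi_p$ is the Kodaira--Spencer class of $\sigma_p$ for $(\yy,\Sigma)$, and Proposition \ref{prop:support} applies for a dense set of $s$. It suffices to find a nonconstant map $Y_s \to D_s$.

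\subsection*{The correspondence}
For $b \leq b_0$, let $I_b \subset \dD \times_S \Sym^b_S \yy$ be the set of pairs $(p,B)$ such that $\xi_p$ is supported on $B$. The spaces $H^1(\Theta(B))$ form a vector bundle, because $\Theta(B)$ has negative degree. So $I_b$ is a closed analytic subset, proper over $\dD$. The image of $I_{b_0}$ in $\dD$ is dense, hence is all of $\dD$. Let $b$ be the least integer such that $I_b \to \dD$ is onto. By (b), we have $b \geq 1$.

Let $\dD^{\circ}$ be the complement of $\Delta$ and of the image of $I_{b-1}$. For $p \in \dD^{\circ}$, the divisor $B(p)$ of degree $b$ which supports $\xi_p$ is unique. Indeed, two principal parts with the same class, on divisors $B$ and $B'$ of degree $b$, are equal since $H^0(\Theta(B+B'))=0$. The class is then supported on $\min(B,B')$, so $B=B'$. By minimality again, the polar divisor of the principal part is exactly $B(p)$.

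Thus $p \mapsto B(p)$ is a meromorphic map on $\dD$. Its indeterminacy locus has codimension at least $2$, so we can shrink $S$ to make it holomorphic. It then defines a divisor $\bb \subset \yy \times_S \dD$, finite and flat over $\dD$.

Some component of $\bb$ maps onto $\yy$. Otherwise, for general $s$, the divisor $B(p)$ would not depend on $p \in D_s$, and the last assertion of Proposition \ref{prop:support} would contradict (b). Let $\Gamma$ be the reduced union of the components which map onto $\yy$. The points of $\yy$ over which $\Gamma$ has an infinite fibre form a subset of codimension at least $2$. The locus $R \subset \Gamma$ where one of the two projections is not \'etale has dimension at most $\dim S$. After shrinking $S$, we may therefore assume that $\Gamma$ is finite over both $\yy$ and $\dD$, and that the fibres $R_s$ are finite.

\subsection*{The bracket of two Schiffer variations}
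Let $v$ be a holomorphic vector field on $S$, and let $Z$ be a relative effective divisor on $\yy$. A \emph{lift of $v$ with poles on $Z$} is a meromorphic vector field on $\yy$ which is locally the sum of a section of $\Theta(Z)$ and of a holomorphic vector field, tangent to $\Sigma$, which projects to $v$. The local lifts form a torsor under $\Theta(Z)$, whose class is the image of the Kodaira--Spencer class of $v$. We use the same terminology for $(\dD,\Delta)$. For this family the Kodaira--Spencer map is an isomorphism and $H^0(T_{D_s}(-\Delta))=0$. Hence every principal part along a relative divisor of $\dD$ is that of a unique lift of a unique vector field on $S$.

Shrinking $S$ again, choose an open subset $\Omega \subset \dD^{\circ}$ and a function $w$ which identifies $\Omega$ with the product of $S$ and a disc. For $z$ in the disc, let $L_z$ be the lift on $\dD$ with principal part $(w-z)^{-1}\partial_w$ along the section $w=z$. Let $v_z$ be its projection to $S$. At each $s$, the vector $v_z$ is the Schiffer variation at the point $w=z$. On $\Omega$ we write
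$$L_z=v_z+a_z(w)\,\partial_w,$$
omitting the dependence of $a_z$ on $s$. A dot will denote $\partial/\partial z$ and a prime $\partial/\partial w$.

For $z \neq t$, the principal part of $[L_z,L_t]$ along $w=t$ is
$$-\Big(\frac{a_z(t)}{(w-t)^2}+\frac{2a_z'(t)}{w-t}\Big)\partial_w,$$
and there is a similar formula along $w=z$. Since a lift is determined by its principal part,
\begin{equation} \label{eq:brD}
[L_z,L_t]=a_t(z)\dot{L}_z+2a_t'(z)L_z-a_z(t)\dot{L}_t-2a_z'(t)L_t.
\end{equation}

We now pass to $\yy$. Let $\bb_z \subset \yy$ be the restriction of $\bb$ to the section $w=z$. On each fibre, the class of $v_z$ vanishes in $H^1(\Theta(\bb_z))$, and $H^0(\Theta(\bb_z))=0$. By cohomology and base change over $\Omega$, the field $v_z$ has a unique lift $\Lambda_z$ to $\yy$ with poles on $\bb_z$, and $\Lambda_z$ depends holomorphically on $z$. Its polar divisor is exactly $\bb_z$, because $\Omega \subset \dD^{\circ}$. We claim that
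\begin{equation} \label{eq:brY}
[\Lambda_z,\Lambda_t]=a_t(z)\dot{\Lambda}_z+2a_t'(z)\Lambda_z-a_z(t)\dot{\Lambda}_t-2a_z'(t)\Lambda_t.
\end{equation}
Both sides are lifts with poles on $2\bb_z+2\bb_t$. By \eqref{eq:brD}, they lift the same vector field on $S$. Their difference is thus a section of $\Theta(2\bb_z+2\bb_t)$. This bundle has degree $\deg \Theta+4b<0$ on the fibres, which proves the claim.

Since $\Lambda_z$ and $L_z$ have the same projection to $S$, they define together a meromorphic vector field $(\Lambda_z,L_z)$ on $\yy \times_S \dD$.

\begin{lemma} \label{lem:tangent}
Away from its poles, $(\Lambda_z,L_z)$ is tangent to $\Gamma$.
\end{lemma}
\begin{proof}
Every component of $\Gamma$ maps onto $\dD$. It is therefore enough to check the assertion at a general point of each component above $\Omega$. Let $t \neq z$ be the value of $w$ at such a point. As $\Gamma$ is finite over $\yy$, we may assume that the image of the point in $\yy$ lies outside $\bb_z$ and $\Sigma$. Choose a fibre coordinate $y$ there. Locally, $\Gamma$ has an equation $y=x(s,w)$ and $\bb=\mu\Gamma$ for some $\mu \geq 1$. Hence
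$$\Lambda_t(y)=\frac{u(s,y,t)}{(y-x(s,t))^{\mu}},$$
where $u$ is holomorphic and does not vanish.

Apply \eqref{eq:brY} to the function $y$ and compare the poles of order $\mu+1$ along $y=x(s,t)$. The fields $\Lambda_z$ and $\dot{\Lambda}_z$ are holomorphic near our point. So only $\Lambda_z(\Lambda_t(y))$ contributes on the left, and only $-a_z(t)\dot{\Lambda}_t(y)$ on the right. After division by $-\mu u$, we get
$$\Lambda_z\big(y-x(s,t)\big)=a_z(t)\,\frac{\partial x}{\partial w}(s,t) \qquad \text{along } y=x(s,t).$$
This says that $(\Lambda_z,L_z)$ kills the function $y-x(s,w)$ at our point.
\end{proof}

Fix $s \in S$, and let $p \in D_s$ be a general point of $\Omega$, with $w(p)=z$. Choose $y \in Y_s$ such that $(y,p) \in \Gamma_s$. Since $p$ is general and $\Gamma_s$ is finite over $Y_s$, no point of $R_s$ lies above $y$. Suppose that $(y,q) \in \Gamma_s$ for some $q \neq p$. Near $(y,q)$, the divisor $\Gamma$ is the graph of a local isomorphism from $\dD$ to $\yy$. By Lemma \ref{lem:tangent}, this isomorphism carries $L_z$ to $\Lambda_z$. This is absurd, because $L_z$ is holomorphic at $q$ whereas $\Lambda_z$ has a pole at $y \in \bb_z$.

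The fibre of $\Gamma_s \to Y_s$ over $y$ is therefore one reduced point, and this finite map has degree $1$. So $\Gamma_s$ is the graph of a morphism $Y_s \to D_s$. It is nonconstant since $\Gamma_s$ is finite over $D_s$, and Theorem \ref{th:rigid} is proved.

\section{The Prym variety as a variation of small rank} \label{sec:prym}
Fix a type of cover with $g_C \geq 2$, let $\Delta$ be the branch locus, and write $h=g_D$. The covers of this type form a family over the Teichm\"uller space of $(D,\Delta)$. Let $\tpi : \tC \to D$ be the Galois closure and let $P=P_e$ be a Prym factor. The space of holomorphic $1$-forms on $P$ is $V=H^0(F)$, where $F=e \cdot \tpi_*K_{\tC}$ is a vector bundle of some rank $d \geq 1$. For $P(C/D)$, we can identify $F$ with the kernel of the trace $\pi_*K_C \to K_D$, so that $d=n-1$.

For $p \notin \Delta$, the principal part $w^{-1}\partial_w$ pulls back to the same principal part at each point above $p$. So the derivative of the periods of $P$ along $\sigma_p$ is, up to a universal constant, the quadratic form
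\begin{equation} \label{eq:qp}
q_p(\omega)=\sum_{\tpi(x)=p} \frac{\omega}{dw}(x)^2, \qquad \omega \in V.
\end{equation}
Let $k$ be the maximal rank of the $q_p$. Let $N \subset V$ be the intersection of their kernels, and let $c$ be the codimension of $N$. These numbers are constant on a dense open subset of Teichm\"uller space.

\begin{lemma} \label{lem:codim}
\begin{enumerate}
\item[(i)] If $h \geq 2$, then $c \geq \frac{1}{2}(h-2)d+\frac{1}{2}hk \geq (h-1)k$.
\item[(ii)] If $P=P(C/D)$ and $m=\lfloor (2g_C-2)/n \rfloor$, then $c \geq \frac{1}{2}m(k+1)-h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_0 \subset F_1 \subset F$ be the subbundles generically generated by $N$ and by $V$, and let $u=\rk F_0$. For general $p$, the sum of squares in \eqref{eq:qp} is a nondegenerate form on the fibre of $F$, because $e$ is self-adjoint. For this form, $F_0 \subset F_1 \cap F_1^{\perp}$. Hence $\rk F_1 \leq d-u$ and
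\begin{equation} \label{eq:iso}
k \leq d-2u.
\end{equation}

(i) Every subsheaf of $\tpi_*\oo_{\tC}$ has degree at most $0$, since its pull-back to $\tC$ embeds in a trivial bundle. The bundle $F \otimes T_D$ is a direct summand of $(\tpi_*\oo_{\tC})^{\vee}$, so all its quotients have nonnegative degree. Put $\delta=\deg(F \otimes T_D) \geq 0$. Then $\dim V \geq \chi(F)=d(h-1)+\delta$, and every subbundle of $F$ of rank $u'$ has Euler characteristic at most $u'(h-1)+\delta$.

Consider the Harder--Narasimhan filtration of $F_0$. The part with slopes greater than $2h-2$ has no $H^1$, so the preceding bound applies to its $h^0$. A semistable bundle of slope between $0$ and $2h-2$ satisfies $h^0 \leq \rk+\deg/2 \leq h \cdot \rk$, by Clifford's theorem for vector bundles \cite[Th.~2.1]{BPGN}. One of negative slope has no section. Therefore $\dim N \leq h^0(F_0) \leq uh+\delta$. This gives $c \geq d(h-1)-uh$, and we conclude by \eqref{eq:iso}.

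(ii) Write $2g_C-2=mn+t$. Vanishing on $m$ general fibres of $\pi$ imposes at most $mu$ conditions on $N$. The forms which vanish there are sections of a line bundle of degree $t$ on $C$, so they span a space of dimension at most $t/2+1$ by Clifford's theorem. Hence
$$\dim N \leq mu+t/2+1=g_C-\tfrac{1}{2}m(n-2u).$$
Finally $\dim V=g_C-h$, and $n-2u \geq k+1$ by \eqref{eq:iso}.
\end{proof}

The next proof uses the equality case of the triangle inequality, as in Forni's proof of the spectral gap of the Kontsevich--Zorich cocycle \cite{For}.

\begin{lemma} \label{lem:hom}
For a very general cover, $\Hom(\Jac(D),P)=0$.
\end{lemma}
\begin{proof}
Otherwise, by countability, there is a nonzero morphism of variations of Hodge structure $\phi : H^1(D,\Q) \to eH^1(\tC,\Q)$ over Teichm\"uller space. The very general $\Jac(D)$ has endomorphism ring $\Z$, so $\phi$ multiplies the cup product by a constant $\lambda>0$. It then multiplies by $\lambda$ both the Hodge inner product and the derivative of the periods. Let $\alpha$ be a nonzero holomorphic form on $D$ and put $\omega=\phi(\alpha)$. By \eqref{eq:qp}, we have $\sum_{\tpi(x)=p}\omega(x)^2=\lambda\,\alpha(p)^2$. Hence
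$$\lambda\int_D|\alpha|^2=\int_D\Big|\sum_{\tpi(x)=p}\omega(x)^2\Big| \leq \int_{\tC}|\omega|^2=\lambda\int_D|\alpha|^2.$$
Equality forces the meromorphic function $(\omega/\tpi^*\alpha)^2$ to be real, hence constant. So $\omega$ is nonzero and $G$-invariant. This is impossible, as $e\omega=\omega$ and $e$ kills the trivial representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first check that $c \geq 8k$ and $c>0$. For $h \geq 9$ this follows from Lemma \ref{lem:codim}(i). If $h \leq 8$, $g_C>8n$ and $P=P(C/D)$, then $m \geq 16$ and (ii) gives $c \geq 8k+8-h$. When $h=8$, positivity of $c$ comes from (i).

The data consisting of a cover of our type, curves $X_1,\dots,X_l$ and an isogeny $P^{\nu} \to \prod_j \Jac(X_j)$, for some $\nu \geq 1$, are parametrized by countably many varieties. If the theorem fails, one of these varieties dominates the Hurwitz space. Taking a local section, we get families $\xx_j$ and a family of isogenies over an open subset $S$ of Teichm\"uller space.

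Define $k_j$ and $c_j$ for $\xx_j$ as we defined $k$ and $c$ for $P$, and shrink $S$ so that all these numbers are constant. An isogeny identifies the derivatives $H^{1,0} \to H^{0,1}$ of the two Hodge filtrations, whatever it does to the polarizations. Hence $\sum k_j=\nu k$ and $\sum c_j=\nu c$. Moreover, $k_j=0$ if and only if $c_j=0$. So for some $j$ we have $k_j \geq 1$ and $c_j \geq 8k_j$. The genus of $X_j$ is at least $c_j \geq 6k_j+2$, and $c_j>3k_j$. By Theorem \ref{th:rigid}, the curve $X_j$ covers $D$ over a nonempty open subset of $S$. This contradicts Lemma \ref{lem:hom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:genus}]
Let $P=P(C/D)$. If the theorem fails, we get in the same way a family $\xx \to S$ with $\Jac(X) \sim P \times A$, where $a=\dim A \leq h-1$. The classes $\xi_p$ have rank at most $k+a$, and their common kernel has codimension at least $c$. By Lemma \ref{lem:codim}(i) we have $c>0$, so $k \geq 1$.

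Since $d \geq 11$ and $h \geq 13$, we have $(d-5)(h-7) \geq 32$, that is, $d(h-1) \geq 6d+5(h-1)+2$. The genus of $X$ is thus at least $d(h-1)+a \geq 6(k+a)+2$. Lemma \ref{lem:codim}(i) also gives $c>3(h-1)+3k \geq 3(k+a)$. By Theorem \ref{th:rigid}, the curve $X$ covers $D$ over a nonempty open subset of $S$. At a very general point, Lemma \ref{lem:hom} shows that $\Jac(D)$ is a factor of $A$, which contradicts $a<h$.
\end{proof}

\section{A reducible cover as a special fibre} \label{sec:simple}
We turn to Theorem \ref{th:simple}. Suppose that an abelian variety over a discretely valued field is geometrically isogenous to a product of Jacobians. By stable reduction of curves, so is the abelian part of its semistable reduction. Together with the countability argument above, this gives a dichotomy for each Hurwitz space. Either the very general Prym variety is not isogenous to a product of Jacobians, or all the Prym varieties are, and so are the abelian parts of their degenerations.

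Until the last two paragraphs, $D$ has genus $1$, $\alpha$ is a nonzero holomorphic form on $D$, and $\pi \in \hh(n,1,2g)$. Thus $P=P(C/D)$ has dimension $g=g_C-1$, and the Hurwitz space has dimension $2g$. Let $V \subset H^0(K_C)$ be the space of forms of trace zero, and let $x_1+\dots+x_{2g}$ be the ramification divisor, which is the divisor of $\pi^*\alpha$. We recall Rauch's formula: if $dw=\alpha$ and the branch points move with velocities $\dot{w}_i$, the derivative of the periods is a nonzero constant times
$$\omega \mapsto \sum_i \dot{w}_i\, \mathrm{Res}_{x_i}(\omega^2/dw).$$
In particular, moving a single branch point gives a nonzero multiple of the form $\omega(x_i)^2$.

The trace of a holomorphic quadratic differential on $C$ has no pole exactly when the differential vanishes at all the $x_i$, that is, when it is divisible by $\pi^*\alpha$. Counting dimensions, we get an exact sequence
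\begin{equation} \label{eq:trace}
0 \to \pi^*\alpha \cdot V \to H^0(2K_C) \xrightarrow{\ \Tr\ } H^0(2K_D+\Delta) \to 0.
\end{equation}
Here $\Tr$ is the codifferential of the map from the Hurwitz space to the moduli of $C$, so this map is an immersion.

\begin{lemma} \label{lem:simple}
If $g \geq 2$, the general $C$ is not hyperelliptic, and the very general $P$ has Picard number~$1$. In particular it is simple.
\end{lemma}
\begin{proof}
A hyperelliptic involution acts as $-1$ on $\Jac(C)$. It therefore descends to an involution $p \mapsto p_0-p$ of $D$ which preserves $\Delta$, and no such involution preserves $2g \geq 4$ general points.

If the Picard number is larger than $1$, the variation $H^1(P)$ has a nonscalar self-adjoint endomorphism. Its eigenspaces give a nontrivial decomposition $V=V_1 \oplus V_2$, orthogonal for each form $\omega(x_i)^2$. So each $x_i$ is a common zero of $V_1$ or of $V_2$. Write the ramification divisor as $R_1+R_2$, with $V_j$ vanishing on $R_j$. Counting $\pi^*\alpha$, we get
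$$h^0(K_C-R_1) \geq \dim V_1+1, \qquad h^0(R_1)=h^0(K_C-R_2) \geq \dim V_2+1.$$
Both numbers are at least $2$ and their sum is at least $g_C+1$. By Clifford's theorem $C$ is hyperelliptic, a contradiction.
\end{proof}

For $n \geq 3$ and $g \geq 3$, we now let one sheet split off. Take a general cover $\pi' : C' \to D$ in $\hh(n-1,1,2g-2)$. The curve $C'$ has genus $g$ and is not hyperelliptic. Let $x \in C'$ lie in an unramified fibre, and let $w$ be the coordinate centred at $\pi'(x)$ with $dw=\alpha$. Attach a copy of $D$ to $C'$ by identifying $\pi'(x)$ with $x$, and smooth the node by the local equation $y^2=w^2-\epsilon$. This gives a family of covers over a small polydisc $U$ with parameters $(\pi',x,\epsilon)$. The members with $\epsilon \neq 0$ fill an open subset of $\hh(n,1,2g)$.

The fibres with $\epsilon=0$ are of compact type, so the Prym varieties have a holomorphic period map $Z$ on all of $U$. At $\epsilon=0$ the Prym variety is $\Jac(C')$, with a polarization independent of $x$. Its holomorphic forms are the pairs $(\omega,-\Tr\omega)$ on $C' \cup D$, which we identify with $\omega \in H^0(K_{C'})$. Let $V'$ be the space of forms of trace zero on $C'$. The decomposition
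\begin{equation} \label{eq:blocks}
H^0(K_{C'})=V' \oplus \C\,\pi'^*\alpha
\end{equation}
corresponds to the orthogonal factors $P(C'/D)$ and $D$. Define a linear form $\tau$ and an automorphism $\omega \mapsto \tom$ of $H^0(K_{C'})$ by
$$\Tr\omega=\tau(\omega)\,\alpha, \qquad \tom=\omega+\pi'^*\Tr\omega.$$
Note that $\tau(\tom)=n\,\tau(\omega)$. At unramified points we evaluate forms by dividing them by $\alpha$.

We need two derivatives of $Z$ at $\epsilon=0$. Near the node, a holomorphic family of forms can be written $(a+b/y)\,dw$, where $a$ and $b$ are holomorphic in $(w,\epsilon)$ and $b(0,0)=0$. Its values on the two branches of the node differ by $\pm 2\,\partial_wb(0,0)$. For the branch points $\pm\sqrt{\epsilon}$, Rauch's formula gives
$$\frac{b(\sqrt{\epsilon},\epsilon)^2+b(-\sqrt{\epsilon},\epsilon)^2}{2\epsilon},$$
which tends to $\partial_wb(0,0)^2$. Hence, up to a nonzero factor, $\partial Z/\partial\epsilon$ at $\epsilon=0$ is the quadratic form
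\begin{equation} \label{eq:normal}
\omega \mapsto \tom(x)^2.
\end{equation}
On the other hand, deforming $\pi'$ by the Schiffer variation at a general $q \in D$ gives the form
\begin{equation} \label{eq:along}
\sum_{\pi'(x')=q}\omega(x')^2+\tau(\omega)^2=\sum_{\pi'(x')=q}\tom(x')^2-n\,\tau(\omega)^2.
\end{equation}

\begin{lemma} \label{lem:imm}
Let $n \geq 2$ and $g \geq 3$. For a general cover in $\hh(n,1,2g)$, the map $\Sym^2V \to H^0(2K_D+\Delta)$, $\omega^2 \mapsto \Tr(\omega^2)$, is surjective.
\end{lemma}
\begin{proof}
For $n=2$ this is the projective normality of an elliptic normal curve of degree $g$. In general the map is the codifferential of the period map. For $n \geq 3$ it is thus enough to show that $Z$ is an immersion at some point with $\epsilon \neq 0$. Write $Z=Z_0(\pi')+\epsilon Z_1(\pi',x)+O(\epsilon^2)$. The $2g-2$ partial derivatives of $Z_0$ are block diagonal for \eqref{eq:blocks}. They are independent, by \eqref{eq:trace} and the local Torelli theorem for $C'$. By \eqref{eq:normal}, the off-diagonal block of $Z_1$ is a nonzero multiple of the evaluation of $V'$ at $x$. As $\dim V' \geq 2$, this block and its derivative in $x$ are independent for general $x$. So the derivatives of $Z$ along $\pi'$, together with $\partial_{\epsilon}Z$ and $\epsilon^{-1}\partial_xZ$, have independent limits as $\epsilon \to 0$.
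\end{proof}

Let $\jj$ be the closure of the locus of Jacobians in the Siegel space of genus $g$. It is a closed analytic subset whose points are the products of Jacobians. We recall two classical facts about it.

\begin{proposition} \label{prop:classical}
\begin{enumerate}
\item[(i)] At the Jacobian of a non-hyperelliptic curve, $\jj$ is smooth, and its tangent space annihilates the quadrics containing the canonical curve. At the Jacobian of a hyperelliptic curve, the hyperelliptic locus is smooth, and its tangent space annihilates the quadrics containing the canonical image \cite{OS}.
\item[(ii)] Consider a holomorphic arc in $\jj$ through a product $\Jac(X') \times E$, where $X'$ is smooth of genus $g-1 \geq 2$ and $E$ is elliptic. The off-diagonal block of its derivative, seen as a linear form on $H^0(K_{X'})$, is zero or defines a point of the canonical image of $X'$.
\end{enumerate}
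\end{proposition}

For (ii), the Torelli map is proper on curves of compact type. So the nearby points of $\jj$ come from deformations of the curves $X' \cup E$ with a node at some point $x'$ of $X'$. If $t$ is the smoothing parameter, the off-diagonal block of the period matrix is a nonzero constant times $t\,(\mathrm{ev}_{x'}+O(t))$, see \cite[Ch.~III]{Fay} and \cite{Yam}. Its limit directions therefore lie on the canonical image.

\begin{proposition} \label{prop:elliptic}
If $n \geq 2$ and $g \geq 4$, the Prym variety of a very general cover in $\hh(n,1,2g)$ is not isogenous to a product of Jacobians.
\end{proposition}
\begin{proof}
Suppose the contrary. By Lemma \ref{lem:simple}, the very general $P$ is isogenous to a single Jacobian, and the isogeny respects the polarizations up to a scalar. For $n=2$ this contradicts the theorem of Marcucci and Pirola recalled in the introduction. Let $n \geq 3$. By Baire's theorem, there is a rational symplectic similitude $\gamma$ such that $\gamma Z(U) \subset \jj$. The point $\gamma Z_0(\pi')$ is a principally polarized abelian variety $J_0$, whose space of holomorphic forms is identified with $H^0(K_{C'})$. One of the following three cases occurs.

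\smallskip
\emph{Case 1: $J_0$ is the Jacobian of a non-hyperelliptic curve $X_0$, for $\pi'$ in an open set.} Let $I \subset \Sym^2H^0(K_{C'})$ be the space of quadrics containing the canonical curve $X_0$, and $I'$ the space of those containing the canonical curve $C'$. The forms \eqref{eq:normal} annihilate $I$ for all $x$ in an open subset of $C'$. So the automorphism $\omega \mapsto \tom$ sends $I$ into $I'$, and onto $I'$ since the dimensions agree by Noether's theorem. The form \eqref{eq:along} also annihilates $I$. It follows that $\tau^2$ annihilates $I$, hence $I'$.

Now apply Lemma \ref{lem:imm} to $\pi'$, whose Prym variety has dimension $g-1 \geq 3$. Some $Q \in \Sym^2V'$ has the same trace as $(\pi'^*\alpha)^2$. By \eqref{eq:trace}, there is $\omega \in V'$ such that $(\pi'^*\alpha)^2-Q-\pi'^*\alpha \cdot \omega$ lies in $I'$. The value of $\tau^2$ on this quadric is $(n-1)^2 \neq 0$, a contradiction.

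\smallskip
\emph{Case 2: $J_0$ is the Jacobian of a hyperelliptic curve $X_0$, for $\pi'$ in an open set.} The canonical image of $X_0$ is a rational normal curve of degree $g-1$, which is cut out by quadrics. Moving the branch points of $\pi'$ one at a time, we see that it contains the canonical images of the $2g-2$ ramification points of $\pi'$. These images are distinct, since $C'$ is not hyperelliptic, and they lie in the hyperplane $\pi'^*\alpha=0$. This is impossible because $2g-2>g-1$.

\smallskip
\emph{Case 3: $J_0$ is decomposable for all $\pi'$.} Take $\pi'$ very general, so that $P(C'/D)$ is simple. Then $J_0=\Jac(X') \times E$ with $X'$ smooth of genus $g-1$, and this decomposition induces \eqref{eq:blocks}. By \eqref{eq:normal} and Proposition \ref{prop:classical}(ii), the linear system $V'$ maps $C'$ onto the canonical image of $X'$. If $X'$ is not hyperelliptic, then $C'$ covers $X'$. The Riemann--Hurwitz formula gives $2g-2 \geq 2(2g-4)$, which is false for $g \geq 4$. If $X'$ is hyperelliptic, the image is a rational normal curve of degree $g-2$. Then $\Sym^2V'$ has an image of dimension $2g-3$ in $H^0(2K_{C'})$, whereas Lemma \ref{lem:imm} shows that this dimension is at least $2g-2$.
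\end{proof}

It remains to deduce Theorem \ref{th:simple}. Let $g_D=1$. If $g_C \geq 5$ we apply Proposition \ref{prop:elliptic}. If $g_C \leq 4$, the very general $P(C/D)$ is simple of dimension at most $3$. It is isogenous to an indecomposable principally polarized abelian variety, and in these dimensions that is a Jacobian.

Let $g_D \geq 2$. Our assumption on $(g_D,r)$ means that $r'=r+2g_D-2 \geq 8$. Take a very general cover $C_1 \to D_1$ in $\hh(n,1,r')$, and glue $2g_D-2$ of its branch points in pairs. Above each pair, glue the two ramification points to each other, and match the other points of the two fibres. The result is an admissible cover of a nodal curve of arithmetic genus $g_D$. It can be smoothed \cite[\S 4]{HM}, and its smoothings belong to $\hh(n,g_D,r)$. The abelian part of the limit of their Prym varieties is isogenous to $P(C_1/D_1)$, which is not isogenous to a product of Jacobians by Proposition \ref{prop:elliptic}. The dichotomy stated at the beginning of this section completes the proof of Theorem \ref{th:simple}.

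\end{document}
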